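\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\sm}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title{Exact Inequalities For The Inclusive Semileptonic Width}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The heavy quark expansion of the $B\to X_c\ell\nu$ width is usually
supplemented by the assumption of local quark-hadron duality, whose accuracy
has been estimated but not bounded. We obtain a bound. The results are
(i) exact inequalities, valid at finite quark masses for any hadronic
spectrum, which limit the difference between the physical and the smeared
width by nonforward sum rules; (ii) a proof that, if the operator product
expansion holds at complex energy, the total width equals its expansion
through $1/m_b^5$ up to a relative remainder $O(m_b^{-6+\epsilon})$;
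(iii) the corresponding exponents, $4$ and $5/2$, for a cut on the lepton
energy and on $q^2$. A smooth cut on the hadronic mass removes all power-like
violations. A toy model shows that none of the three exponents can be improved
on the same premises.
\end{abstract}

\section{Introduction}

The inclusive determination of $|V_{cb}|$ rests on the formula \cite{BSU,HQE}
\begin{equation}
\Gamma_{\rm sl}=\frac{G_F^2m_b^5|V_{cb}|^2}{192\pi^3}
\left\{z_0\Big(1-\frac{\mu_\pi^2-\mu_G^2}{2m_b^2}\Big)
-2\Big(1-\frac{m_c^2}{m_b^2}\Big)^4\frac{\mu_G^2}{m_b^2}+\dots\right\},
\label{width}
\end{equation}
where $z_0$ is the parton phase space factor and the dots denote radiative and
higher power corrections. These are now known through $\alpha_s^3$ \cite{FSS}
and $1/m_b^5$ \cite{MTU}.

The right-hand side comes from the operator product expansion (OPE), which is
a statement about amplitudes at complex energy. It fixes the hadronic
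structure functions only after they are averaged over an interval much wider
than $\Lambda\equiv\Lambda_{\rm QCD}$. The left-hand side is an integral of
the unaveraged structure functions over a region with a sharp boundary,
$q^2\ge0$. To equate the two is to assume local duality.

Bigi, Shifman and Uraltsev \cite{BSU} showed how positivity turns the heavy
quark sum rules into exact inequalities among the parameters of
Eq.~(\ref{width}). The formula itself had no such support. They regarded
duality as the weakest point of their determination of $|V_{cb}|$, and could
only appeal to a model for its accuracy. Later work
\cite{inst,thooft,vade,MMVV} has made it very plausible that the violation is
small. However, each of these estimates adopts a particular dynamics or a
particular type of hadronic threshold, and an effect as large as $1/m_b$ has
also been advocated \cite{Isgur}. To our knowledge, no bound valid for an
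arbitrary spectrum has been given.

Here we extend the method of exact inequalities to the width itself. The idea
is simple. We know nothing about the way the transition probability is
distributed in the hadronic mass on scales of order $\Lambda$. Its dependence
on the \emph{velocity} of the final state, on the other hand, cannot be
erratic: the squared velocity derivatives of the amplitudes obey sum rules of
the Bjorken type. The boundary $q^2=0$ can be crossed by changing the velocity
at fixed mass. Hence it produces no power-like violation of duality, except at
the largest accessible mass.

With the properties of the OPE listed in Sect.~2.2 as the only dynamical
input, we find the following bounds on the violation of duality, relative to
the parton rate. They hold for $m_b\to\infty$ at fixed $m_c/m_b$ and any
$\epsilon>0$:
\begin{equation}
\begin{array}{ll}
\mbox{total width and its moments:} & (\Lambda/m_b)^{6-\epsilon},\\[2pt]
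\mbox{with a cut } E_\ell>E_c: & (\Lambda/m_b)^{4-\epsilon},\\[2pt]
\mbox{with a cut } q^2>q_c^2: & (\Lambda/m_b)^{5/2-\epsilon}.
\end{array}
\label{main}
\end{equation}
Hard gluons are included, and the small velocity (SV) limit is not taken.

The plan of the paper is the following. Section~2 introduces the nonforward
sum rules and states what is assumed about the OPE. The exact inequalities,
which do not use the OPE at all, are derived in Sect.~3. They are applied in
Sect.~4 to prove Eq.~(\ref{main}). Section~5 shows that the exponents are
optimal and compares the result with the literature. Throughout, the leptons
are massless and the electroweak interaction is treated in lowest order.

\section{Nonforward Sum Rules; Operator Product Expansion}

\subsection{The structure function}

Let $|B\rangle$ be the meson at rest, $M$ its mass, $P$ its momentum, and
$J^\alpha=\bar c\gamma^\alpha(1-\gamma_5)b$. Let $|n\rangle$ run over the
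charmed hadronic states with zero total momentum; their masses are
$m_n\ge M_D$. Sums over $n$ include spins and integrals over internal momenta.
If $U(\vec v)$ is the boost to the four-velocity $v=(v_0,\vec v)$, the
amplitude for producing $n$ with this velocity is
\begin{equation}
a_n^\alpha(\vec v)=
\frac{\langle n|U^{-1}(\vec v)J^\alpha(0)|B\rangle}{\sqrt{4Mm_n}}
=\frac{L^\alpha{}_\beta(\vec v)\,
\langle n|J^\beta(0)|B(-\vec v)\rangle}{\sqrt{4Mm_n}}\,,
\label{amp}
\end{equation}
where $L(\vec v)$ is the Lorentz matrix of the boost. Like all form factors in
the physical region, the $a_n$ are smooth in $\vec v$. No assumption is made
about the size of their derivatives. We write $|a|^2=\sum_\alpha|a^\alpha|^2$.

The central object is the nonforward structure function
\begin{equation}
\rho^{\alpha\beta}(m;\vec v',\vec v)=\sum_n\delta(m-m_n)\,
a_n^\alpha(\vec v')^*\,a_n^\beta(\vec v)\,.
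\label{rho}
\end{equation}
At $\vec v'=\vec v$ it is the ordinary hadronic tensor at $p_X=mv$. For
infinitely heavy quarks such functions were introduced by Uraltsev
\cite{Ural}, and their positivity was exploited by Le~Yaouanc, Oliver and
Raynal \cite{LOR}. We use them at finite masses.

By the second form of Eq.~(\ref{amp}), $\rho$ is the discontinuity, divided by
$2\pi i$, of
\begin{multline}
T^{\alpha\beta}(m;\vec v',\vec v)=\frac{i}{2M}\,
L^\alpha{}_{\alpha'}(\vec v')L^\beta{}_{\beta'}(\vec v)
\int d^4x\,e^{i(p-P')x}\\
\times\langle B(-\vec v')|\,{\rm T}\,J^{\alpha'\dagger}(x)J^{\beta'}(0)\,
|B(-\vec v)\rangle\,.
\end{multline}
Here $p=(m,\vec0)$, and $P'$ is the momentum of the final meson. We need only
velocity derivatives at $\vec v'=\vec v$, in the strip $0<{\rm Re}\,m<2m_b$.
No other cut enters this strip. The crossed channel contains $bb\bar c$ and
lies at $m<0$, while disconnected pieces begin at $m\ge M+M_{B_c}$.

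For a smooth function $f$ supported in $(-1,1)$, smearing over the scale $\mu$
is denoted by
\begin{equation}
\sm{\rho}{f}(m)=\int dx\,f(x)\,\rho(m-\mu x)\,.
\end{equation}

\subsection{Which properties of the OPE are needed?}

In estimates we measure masses in units of $m_b$, so that the heavy quark
limit is $\Lambda\to0$ at fixed $m_c$. The quark masses are low-scale masses,
with $M-m_b$ and $M_D-m_c$ of order $\Lambda$. The letter $C$ stands for
constants independent of $\Lambda$ and $\mu$, and ${\cal L}$ for fixed powers
of $\ln(1/\Lambda)$.

Let $T_j$ be the term of order $\Lambda^j$ in the OPE of $T$, generated by the
operators of dimension $3+j$, and let $\rho_j$ be its discontinuity. We assume
three properties. They refer to each fixed velocity derivative at
$\vec v'=\vec v$, for bounded $\vec v$, for $|{\rm Im}\,m|\le1$, and for
${\rm Re}\,m$ in any compact part of $(0,2)$.

\medskip\noindent
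(A) \emph{The OPE is asymptotic at short distances.} For any $\delta>0$ and
any $b$, and for $J$ large enough,
\begin{equation}
\Big|T-\sum_{j\le J}T_j\Big|\le C\Lambda^b\qquad\mbox{if}\quad
|{\rm Im}\,m|\ge\Lambda^{1-\delta}.
\label{A}
\end{equation}

\noindent
(B) \emph{Polynomial boundedness.} $T$ and each $T_j$ are bounded by
$C\Lambda^{-a}|{\rm Im}\,m|^{-a}$ with some $a$, however large.

\medskip\noindent
(C) \emph{The Wilson coefficients have only quark thresholds.} The function
$\rho_j$ vanishes for $m<m_c$. Away from $m=m_c,3m_c,\dots$ it is smooth in
$m$, with derivatives bounded by $C\Lambda^j{\cal L}$. Including these points,
it is an $m$-derivative of finite order of a function whose velocity
derivatives are bounded by $C\Lambda^j{\cal L}$.

\medskip
In the domain (\ref{A}) the time between the currents is limited to
$\Lambda^{\delta-1}\ll1/\Lambda$. It is in this kind of domain that the heavy
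quark sum rules are derived \cite{BSU,BSUV}. Property (C) describes the
Feynman graphs for the coefficients, whose singularities are derivatives of
$\delta(m-m_c)$, plus-distributions and the like; we take it to hold for the
resummed coefficients as well. Nothing is assumed about the local behavior of
the hadronic function $\rho$. It may consist of infinitely narrow resonances.

As an example, take both velocities along the $z$ axis, with rapidities $\eta$
and $\eta'$. At tree level the product of the currents reduces to the heavy
quark current between $B(-\vec v)$ and $B(-\vec v')$, and
\begin{equation}
\sum_\alpha\rho_0^{\alpha\alpha}=2(\cosh\eta+\cosh\eta')\,
\xi\big(\cosh(\eta-\eta')\big)\,\delta(m-m_c)\,,
\label{tree}
\end{equation}
where $\xi$ is the Isgur-Wise function. Applying
$\partial_\eta\partial_{\eta'}$ gives
$\sum_n|\partial_\eta a_n|^2=4\varrho^2\cosh\eta$, with $\varrho^2=-\xi'(1)$.
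This is the Bjorken sum rule. Higher derivatives of the amplitudes are
controlled in the same way by higher derivatives of $\xi$.

\subsection{Smeared sum rules}

Properties (A) and (B) imply global duality, in the sense of Ref.~\cite{PQW}.
Namely, for $\mu=\Lambda^{1-2\delta}$, any $f$, any $b$ and $J$ large enough,
\begin{equation}
\sm{\rho}{f}(m)=\sum_{j\le J}\sm{\rho_j}{f}(m)+O(\Lambda^b)\,,
\label{global}
\end{equation}
uniformly in $m$ and $\vec v$. The same is true of the velocity derivatives.

The derivation is the standard one for boundary values of analytic functions
\cite{Horm}. Put $R=T-\sum_{j\le J}T_j$ and
$g(y)=\int dx\,f(x)R(m-\mu x+i\mu y)$. Since $R$ is analytic, integration by
parts gives
\[
g^{(k)}(y)=i^k\int dx\,f^{(k)}(x)\,R(m-\mu x+i\mu y)\,.
\]
Taylor's formula around $y=1$ reads
\[
g(+0)=\sum_{k<l}\frac{(-1)^k}{k!}\,g^{(k)}(1)
+\frac{(-1)^l}{(l-1)!}\int_0^1dy\,y^{l-1}g^{(l)}(y)\,.
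\]
The sum, and the part of the integral with $y\ge\Lambda^\delta$, are
$O(\Lambda^b)$ by (A). By (B), the remaining part does not exceed
$C\Lambda^{-2a+\delta(l-a)}$, which is $O(\Lambda^b)$ for large $l$. The same
estimate holds below the cut, and Eq.~(\ref{global}) follows.

\section{Exact Inequalities at Finite $m_Q$}

Every inclusive observable has the form
\begin{equation}
\cO=\sum_n\gamma[F_n](m_n)\,,\qquad
F_n^{\alpha\beta}(\vec v)=a_n^\alpha(\vec v)^*a_n^\beta(\vec v)\,.
\end{equation}
Here $\gamma[F](m)$ is the phase space integral for a final state of mass $m$
with the hadronic tensor $F(\vec v)$. It is linear in $F$. For the total width
\begin{equation}
\gamma[F](m)=\frac{Nm^3}{4\pi}\int\frac{d^3v}{v_0}\,\theta(q_0-|\vec q\,|)\,
(q_\alpha q_\beta-q^2g_{\alpha\beta})F^{\alpha\beta}(\vec v)\,,
\label{gam}
\end{equation}
with $q=P-mv$ and $N=G_F^2|V_{cb}|^2/(12\pi^3)$.

We regard $\gamma_n(m)\equiv\gamma[F_n](m)$ as a function of the kinematic
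mass $m$, the amplitudes being held fixed. The same observable computed from
the smeared structure function is then
\begin{equation}
\cO_\mu=\int dm\,\gamma\big[\sm{\rho}{\varphi}(m)\big](m)
=\sum_n\int dx\,\varphi(x)\,\gamma_n(m_n+\mu x)\,.
\label{Omu}
\end{equation}
This is the quantity which the OPE predicts. We call $\varphi$ a kernel of
order $r$ if $\int\varphi\,dx=1$ and $\int x^k\varphi\,dx=0$ for $0<k<r$. A
positive bump multiplied by a suitable polynomial is such a kernel.

We always take $\mu\le M_D/4$. Then only $m\ge M_D/2$ and
$|\vec v|\le V\equiv M/M_D$ occur.

\subsection{The total width}

Let $\varphi$ be of order six, and define
\begin{equation}
\Pi(x)=\frac1{5!}\Big[x_+^5-\int dx'\,\varphi(x')\,(x-x')_+^5\Big]\,,
\qquad x_+=\max(x,0)\,.
\end{equation}
The moment conditions ensure that $\Pi$ is supported in $(-1,1)$. Choose any
smooth $\chi\ge|\Pi|$ supported in the same interval. With the velocities
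along the $z$ axis, put
\begin{equation}
S_j(m,\eta)=\partial_\eta^j\partial_{\eta'}^j
\sum_\alpha\sm{\rho^{\alpha\alpha}}{\chi}\Big|_{\eta'=\eta}
=\frac1\mu\sum_n\chi\Big(\frac{m-m_n}{\mu}\Big)\,|\partial_\eta^ja_n|^2\,.
\end{equation}
Then
\begin{equation}
|\Gamma-\Gamma_\mu|\;\le\;N\mu^6\left\{24\,S_0(M,0)
+\int_0^\infty d\eta\,K(\eta)\sum_{j=0}^5S_j(Me^{-\eta},\eta)\right\},
\label{ineq1}
\end{equation}
where $K(\eta)$ is a purely kinematic function, defined after Eq.~(\ref{Q}).

The inequality holds at any quark masses and to all orders in $\alpha_s$.
Apart from $\Gamma$ itself, it contains only smeared quantities. The first
term is the zero-recoil structure function at the hadronic mass $M$. The
second is an integral along the line $q^2=0$. At tree level it is fixed, by
Eq.~(\ref{tree}), in terms of the first five derivatives of $\xi$ at zero
recoil.

We turn to the derivation. After the sum over a spin multiplet, the integrand
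of Eq.~(\ref{gam}) does not depend on the direction of $\vec v$, which we take
along $z$. Put $k=m\sinh\eta$ and $y=M-me^\eta$. Then $q^2=y(y+2k)$ and
$q\cdot a=ya^0+k(a^0+a^3)$, so that
\begin{equation}
(q_\alpha q_\beta-q^2g_{\alpha\beta})\,a^{\alpha*}a^\beta
=k^2u_0+2yk\,u_1+y^2u_2\,,
\label{contr}
\end{equation}
\[
u_0=|a^0+a^3|^2,\qquad u_1=|\vec a\,|^2+{\rm Re}\,a^{0*}a^3,\qquad
u_2=|\vec a\,|^2\,.
\]
Introduce $\zeta=\ln(M/m)$, so that $y=me^\eta(e^{\zeta-\eta}-1)$, and the
functions
\[
h_0=u_0\sinh^4\eta\,,\qquad h_1=2u_1e^\eta\sinh^3\eta\,,\qquad
h_2=u_2e^{2\eta}\sinh^2\eta\,.
\]
Equation (\ref{gam}) becomes
\begin{equation}
\gamma_n(m)=Nm^5\sum_{j=0}^2G_j(\zeta)\,,\qquad
G_j(\zeta)=\theta(\zeta)\int_0^\zeta d\eta\,(e^{\zeta-\eta}-1)^j\,h_j(\eta)\,.
\end{equation}
With $D=d/d\zeta=-m\,d/dm$ we have
\begin{align*}
m\,\frac{d^6}{dm^6}\,(m^5G)&=D(D-1)\cdots(D-5)\,G\,,\\
D(D-1)\cdots(D-j)\,G_j&=j!\;\theta(\zeta)\,h_j(\zeta)\,.
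\end{align*}
The second relation follows from
$(D-j)(e^{\zeta-\eta}-1)^j=j(e^{\zeta-\eta}-1)^{j-1}$. Thus six derivatives
remove the phase space integral completely.

At small $\zeta$ the functions $h_0,h_1,h_2$ behave as $u_0\zeta^4$,
$2u_1\zeta^3$ and $u_2\zeta^2$. The step function therefore contributes
$(24u_0+12u_1+4u_2)\,\delta(\zeta)$. At zero recoil the spin sum eliminates
$a^{0*}a^3$ and replaces $|a^3|^2$ by $|\vec a\,|^2/3$, which turns this
coefficient into $24|a|^2$. As a result
\begin{equation}
\frac{d^6\gamma_n}{dm^6}=N\Big[\,24\,|a_n(0)|^2\,\delta(m-M)
+\frac{\theta(M-m)}{m}\,Q_n(\zeta)\Big]\,,
\label{six}
\end{equation}
\begin{equation}
Q_n=(D-3)(D-4)(D-5)\big[(D-1)(D-2)h_0+(D-2)h_1+2h_2\big]\,.
\label{Q}
\end{equation}
$Q_n(\eta)$ is a Hermitian form in the $24$ quantities
$\partial_\eta^ja_n^\alpha$, $j\le5$. Its coefficients are polynomials in
$e^{\pm\eta}$ and do not depend on $n$. We define $K(\eta)$ as the largest
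modulus of its eigenvalues. Then
$|Q_n|\le K\sum_{j\le5}|\partial_\eta^ja_n|^2$.

Finally, $\Pi^{(6)}(x)=\delta(x)-\varphi(x)$. Six integrations by parts in
Eq.~(\ref{Omu}) give the identity
\begin{equation}
\Gamma-\Gamma_\mu=\mu^6\sum_n\int\frac{dm}{\mu}\,
\Pi\Big(\frac{m-m_n}{\mu}\Big)\,\frac{d^6\gamma_n}{dm^6}\,.
\end{equation}
Inserting Eq.~(\ref{six}) and using $|\Pi|\le\chi$, we arrive at
Eq.~(\ref{ineq1}).

A free quark provides a check. It has $u_0=2e^\eta$, $u_1=2e^\eta+e^{-\eta}$
and $u_2=3\cosh\eta$. Equations (\ref{six}) and (\ref{Q}) give the coefficient
$96$ for the delta function, and
$Q=36e^\zeta+360e^{-\zeta}-1260e^{-3\zeta}$. The same numbers are obtained by
differentiating the parton width
$\frac1{16}NM^5(1-8z+8z^3-z^4-12z^2\ln z)\,\theta(1-z)$, where $z=m^2/M^2$.

\subsection{Moments and cuts}

The same reasoning applies to other observables, if explicit constants are not
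required. We drop the factor $N$ in estimates. Let us say that an observable
has the end point $m_0$ and the exponent $\kappa>0$ if $\gamma[F](m)=0$ for
$m\ge m_0$, while for $M_D/2\le m<m_0$ and every $j\ge0$
\begin{equation}
\Big|\frac{d^j}{dm^j}\,\gamma[F](m)\Big|
\le C_j\,(m_0-m)^{\kappa-j}\,\|F\|_j\,.
\label{kern}
\end{equation}
Here $\|F\|_j$ is the maximum modulus of $F$ and of its derivatives through
order $j$ in the ball $|\vec v|\le V$. This is a property of the phase space
alone.

Take an integer $r>\kappa+1$ and a kernel $\varphi$ of order $r$. Define the
positive measure
\begin{equation}
\sigma(m)=\sum_n\delta(m-m_n)\,\|a_n\|^2\,,\qquad
\|a\|^2=\sum_{|l|\le r+2}\;\int_{|\vec v|\le V}d^3v\,|\partial^la|^2\,,
\label{sigma}
\end{equation}
where $\partial^l$ runs over the partial derivatives in $\vec v$. It is a
linear combination of velocity derivatives of $\rho$, integrated over the
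ball. The general inequality is
\begin{equation}
|\cO-\cO_\mu|\;\le\;C\mu^\kappa\int_0^{m_0+\mu}dm\;\sigma(m)
\Big(1+\frac{|m_0-m|}{\mu}\Big)^{\kappa-r},
\label{ineq2}
\end{equation}
where $C$ depends only on the kinematics and on $\varphi$.

To prove it, note that $\|F_n\|_r\le C\|a_n\|^2$ by the Sobolev inequality in
three dimensions. Consider the contribution of one state to $\cO-\cO_\mu$, and
let $d=m_0-m_n$. If $d\le-\mu$, it vanishes. If $-\mu<d\le2\mu$, both
$\gamma_n(m_n)$ and its average are bounded by $C\mu^\kappa\|a_n\|^2$, by
Eq.~(\ref{kern}) with $j=0$. If $d>2\mu$, we expand $\gamma_n(m_n+\mu x)$ in
$x$. The terms of order $1,\dots,r-1$ integrate to zero. By Eq.~(\ref{kern})
with $j=r$, the remainder is bounded by $C\mu^rd^{\kappa-r}\|a_n\|^2$. Summing
over $n$ gives Eq.~(\ref{ineq2}).

It remains to find the exponents. In each case the rate may be weighted with
any polynomial in $E_\ell$, $q^2$ and $m$.

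\medskip
(i) \emph{No cut.} The lepton tensor, integrated at fixed $q$, is a polynomial
in $q$ which vanishes quadratically at $q=0$. Write
$d^3v/v_0=\sinh^2\eta\,d\eta\,d\Omega$ and $\eta=t\zeta$, $0\le t\le1$. Each
component of $q$ is $\zeta$ times a smooth function. Hence $\gamma$ is
$\zeta^5$ times the integral, over a fixed domain, of a smooth function
multiplied by $F$; the argument of $F$ depends smoothly on $m$. Thus
\begin{equation}
m_0=M\,,\qquad\kappa=5\,.
\end{equation}

(ii) \emph{The cut $q^2>q_c^2$.} The upper limit $\zeta$ of the rapidity is
now given by
\[
\cosh\zeta-1=\frac{(M-q_c-m)(M+q_c-m)}{2Mm}\,,
\]
so that $\zeta$ is $(M-q_c-m)^{1/2}$ times a smooth positive function. The
substitution $\eta=t\zeta$ extracts the factor $\zeta^3$. Each derivative in
$m$ costs at most one power of $M-q_c-m$ and one derivative of $F$. Thus
\begin{equation}
m_0=M-q_c\,,\qquad\kappa=3/2\,.
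\end{equation}

(iii) \emph{The cut $E_\ell>E_c$.} The maximal lepton energy is
$E_m=(M^2-m^2)/2M$. The hadrons and the neutrino together have the invariant
mass squared $s=M^2-2ME_\ell\ge m^2$. In their rest frame the neutrino has the
energy $k^*=M(E_m-E_\ell)/\sqrt s$ and a direction $\Omega^*$. Then
\[
\gamma[F](m)\propto m\int_{E_c}^{E_m}E_\ell\,dE_\ell\int d\Omega_\ell\,
d\Omega^*\,\frac{k^*}{\sqrt s}\;\ell_{\alpha\beta}\,
F^{\alpha\beta}(\vec p_X/m)\,.
\]
The lepton tensor $\ell_{\alpha\beta}$ is linear in the neutrino momentum and
supplies another factor $k^*$. All momenta are smooth functions of $E_\ell$,
$m$ and the angles. The substitution $E_\ell=E_c+t(E_m-E_c)$ extracts the
factor $(E_m-E_c)^3$. Thus
\begin{equation}
m_0=\sqrt{M^2-2ME_c}\,,\qquad\kappa=3\,.
\end{equation}

(iv) \emph{A smooth cut on the hadronic mass.} Multiply any of these rates by
a smooth function of $m/m_b$ which vanishes in a neighborhood of the end
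point. Then Eq.~(\ref{kern}) holds with every $\kappa$.

\section{Applications to the Heavy Quark Expansion}

\subsection{The remainder of the expansion}

The terms of the heavy quark expansion of an observable are
\begin{equation}
\cO_j=\int dm\,\gamma[\rho_j(m)](m)\,.
\end{equation}
This is the usual prescription: the OPE structure functions are integrated
over the phase space \cite{HQE}. For the total width, expressing $M$ through
$m_b$ brings $\sum_j\cO_j$ to the form (\ref{width}).

Our main statement is the following. \emph{Assume} (A)--(C). \emph{Let the
observable have the exponent $\kappa$, and let $m_0/m_b$ tend to a limit which
is not a quark threshold. Then, for every $\epsilon>0$,}
\begin{equation}
\Big|\,\cO-\sum_{j<\kappa+1}\cO_j\Big|\;\le\;
C_\epsilon\,\Lambda^{\kappa+1-\epsilon}\,.
\label{thm}
\end{equation}
For cuts that are fixed fractions of $m_b$, the exponents of Sect.~3.2 turn
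this into Eq.~(\ref{main}).

For the proof take $\mu=\Lambda^{1-2\delta}$, an integer $r>\kappa+1$, and $J$
such that Eq.~(\ref{global}) holds with $b=r$. We pass from $\cO$ to the
series in three steps.

First, we compare $\cO$ with $\cO_\mu$. Let $f$ be non-negative, with $f\ge1$
on $[-\frac12,\frac12]$. Since $\sigma$ is positive,
\[
\int_{m-\mu/2}^{m+\mu/2}dm'\,\sigma(m')\;\le\;\mu\,\sm{\sigma}{f}(m)\,.
\]
Choose a fixed $c>0$ such that no quark threshold lies within $2c$ of $m_0$.
For $|m-m_0|\le c$ the right-hand side is at most $C\mu{\cal L}$, by
Eq.~(\ref{global}) and (C). We also need the total weight of $\sigma$ below
$m_0+\mu$. To bound it, integrate $\sm{\sigma}{f}$ against a fixed smooth
non-negative function which equals one in a neighborhood of $[m_c,m_0]$. By
Eq.~(\ref{global}) and the last part of (C), the result is at most
$C{\cal L}$. Now divide the region $|m-m_0|\le c$ in Eq.~(\ref{ineq2}) into
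intervals of length $\mu$, and use the total weight for the rest. We obtain
\begin{equation}
|\cO-\cO_\mu|\le C{\cal L}\Big[\mu^{\kappa+1}\sum_{l\ge0}(1+l)^{\kappa-r}
+\mu^r\Big]\le C{\cal L}\,\mu^{\kappa+1}\,.
\label{s1}
\end{equation}

Second, we replace the smeared hadronic function by the smeared OPE. Let
$\cO_{j,\mu}$ be given by Eq.~(\ref{Omu}) with $\rho_j$ in place of $\rho$.
Equation (\ref{global}), and Eq.~(\ref{kern}) with no derivatives, give
\begin{equation}
\Big|\cO_\mu-\sum_{j\le J}\cO_{j,\mu}\Big|\le C\Lambda^r\,.
\label{s2}
\end{equation}

Third, we remove the smearing on the quark side. We have
\[
\cO_{j,\mu}=\int dx\,\varphi(x)\,\cO_j(\mu x)\,,\qquad
\cO_j(t)=\int dm\,\gamma[\rho_j(m)](m+t)\,.
\]
Let $\psi(m)$ be smooth, equal to one for $|m-m_0|<c/2$ and to zero for
$|m-m_0|>c$. Split $\rho_j$ into $\psi\rho_j$ and $(1-\psi)\rho_j$, and let
$|t|<c/4$. In the first part shift $m\to m-t$; all derivatives in $t$ then
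fall on $\psi\rho_j$, which is smooth by (C). In the second part $m+t$ stays
away from $m_0$, so that all derivatives of $\gamma$ are bounded by
Eq.~(\ref{kern}). The $m$-derivatives which (C) allows in $\rho_j$ can be
moved onto $(1-\psi)\gamma$ by integration by parts. Consequently $\cO_j(t)$
is smooth, and each of its derivatives is bounded by $C\Lambda^j{\cal L}$.
Since $\varphi$ is of order $r$,
\begin{equation}
|\cO_{j,\mu}-\cO_j|\le C{\cal L}\,\Lambda^j\mu^r\,,\qquad
|\cO_j|\le C{\cal L}\,\Lambda^j\,.
\label{s3}
\end{equation}

We add Eqs.~(\ref{s1})--(\ref{s3}) and discard the terms with
$\kappa+1\le j\le J$. The total error is at most
$C{\cal L}\Lambda^{(1-2\delta)(\kappa+1)}$. As $\delta$ is arbitrarily small,
Eq.~(\ref{thm}) is proved.

\subsection{Consequences for $|V_{cb}|$}

For the total width we have found
\begin{equation}
\Gamma_{\rm sl}=\Gamma_{\rm OPE}^{(5)}
\left[1+O\big((\Lambda/m_b)^{6-\epsilon}\big)\right],
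\end{equation}
where $\Gamma^{(5)}_{\rm OPE}$ is the series (\ref{width}) through $1/m_b^5$,
with its full Wilson coefficients. In Ref.~\cite{BSU} the violation of duality
was expected not to exceed the $1/m_b^3$ terms, and was included with them in
the error of $|V_{cb}|$. We see that it is parametrically smaller than each of
the power corrections computed in Refs.~\cite{MTU}.

Actual determinations use rates and moments with cuts, and there the situation
is less favorable. With a cut on the lepton energy the expansion is guaranteed
through $1/m_b^3$, which includes the Darwin term. With a cut on $q^2$, as in
the method of Ref.~\cite{FMV}, it is guaranteed only through $1/m_b^2$.

The loss comes entirely from hadronic masses near $m_0$. Such states require a
hard gluon and carry little rate, so that the effect may well be numerically
small. It can also be eliminated. According to item (iv) of Sect.~3.2, a
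smooth upper cut on the hadronic mass makes the expansion valid to \emph{all}
orders in $1/m_b$, even if the leptonic cuts are sharp. In particular, the
prominent resonances $D$, $D^*$, $D^{**}$ cannot be a source of a power-like
violation of duality.

\subsection{Caveat}

The inequalities (\ref{ineq1}) and (\ref{ineq2}) follow from positivity and
Lorentz invariance. Equation (\ref{thm}) is, in addition, conditional on
(A)--(C). These are standard properties of the OPE, but they have not been
derived mathematically from the QCD Lagrangian.

Moreover, Eq.~(\ref{thm}) is a statement about scaling. We do not claim a
numerical error for $|V_{cb}|$ at the physical $m_b$. That would require the
right-hand side of Eq.~(\ref{ineq1}), and the accuracy of the smeared sum
rules, at a given $\mu$. One should also remember that the physical $M_B$ is
not far above the threshold for three charmed quarks, a channel which opens at
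order $\alpha_s^2$. Finally, our constants depend on $m_c/m_b$. The decays
$b\to u$ are not covered, and neither are nonleptonic decays.

\section{More on the Exponents}

\subsection{Can they be improved? A toy model}

Let $F(\vec v',\vec v)$ be the spin-averaged product of free-quark amplitudes.
It is a positive, covariant kernel which does not depend on the masses. Put
$M=m_b$ and consider
\begin{equation}
\rho_\pm=F(\vec v',\vec v)\left\{\delta(m-m_c)+h(m)
\Big[1\pm\cos\Big(\frac{m_0-m}{\Lambda}-\frac{\pi(\kappa+1)}2\Big)\Big]
\right\}.
\label{toy}
\end{equation}
Here $h\ge0$ is a fixed smooth bump with $h(m_0)>0$. It imitates the continuum
$b\to c+{\rm gluon}$, and the cosine imitates resonances spaced by
$2\pi\Lambda$.

Both functions $\rho_\pm$ have the form (\ref{rho}). Define $T_\pm$ by the
dispersion integral. Let $T_0$ be the same integral without the cosine, and
put $T_j=0$ for $j>0$. After $l$ integrations by parts one finds
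$|T_\pm-T_0|\le C_l\Lambda^l/|{\rm Im}\,m|^{l+1}$. Thus (A) is satisfied,
while (B) and (C) are evident. The two spectra have the same OPE to all
orders.

For the unweighted rates (i)--(iii) we have
$\gamma[F](m)=(m_0-m)^\kappa g(m)$, where $g$ is smooth up to the end point
and $g(m_0)>0$. (In case (ii) smoothness follows because the integrand is even
in $\eta$.) For a smooth function $G$ of compact support one has
\cite{Erdelyi}
\[
\int_0^\infty du\,u^\kappa G(u)\,e^{iu/\Lambda}
=\kappa!\;G(0)\,e^{i\pi(\kappa+1)/2}\Lambda^{\kappa+1}
+O(\Lambda^{\kappa+2})\,.
\]
Therefore
\begin{equation}
\cO_\pm-\cO_0=\pm\,\kappa!\;h(m_0)\,g(m_0)\,\Lambda^{\kappa+1}
+O(\Lambda^{\kappa+2})\,.
\end{equation}
For the total width $g(M)=4N/5$, and the deviation is $\pm96Nh(M)\Lambda^6$.
It has the structure of the first term in Eq.~(\ref{ineq1}).

So the exponents $6$, $4$ and $5/2$ are the best that follow from positivity,
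Lorentz invariance and the OPE. The actual violation in QCD may be smaller,
but a proof of this would need additional dynamical information.

\subsection{Why are the forward sum rules not enough?}

Suppose that only the forward structure function were required to be positive
and to obey the OPE. In the forward part of Eq.~(\ref{toy}) replace the square
bracket by
\[
1+\omega(\eta)\sin(y/\Lambda)\,,\qquad y=M-me^\eta\,.
\]
Here $0\le\omega\le1$ is a bump at positive $\eta$, chosen so that $h\omega$
does not vanish identically on the line $y=0$. The result is positive. At
fixed velocity it oscillates in $m$, so that the forward OPE is unchanged to
all orders. However, $\int_0^\infty dy\,G(y)\sin(y/\Lambda)\simeq\Lambda G(0)$,
and the term $k^2u_0$ in Eq.~(\ref{contr}) is positive at $y=0$. The total
width is shifted at order $\Lambda/m_b$.

The forward sum rules thus allow a $1/m_b$ violation of duality. The
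nonforward ones forbid it. Such a modulation requires
$\sum_n|\partial_\eta a_n|^2\sim m_b^2/\Lambda^2$, whereas Eq.~(\ref{global})
allows this sum to grow at most logarithmically.

\subsection{Digression in the literature}

The closest earlier work is that of Bigi and Uraltsev \cite{vade}. They
emphasized that the analyticity of the form factors, together with the
integration over the lepton momenta, softens the hadronic thresholds in the
semileptonic width. They estimated the resulting effects and concluded that
these are below half a percent. The idea that the threshold behavior governs
the violation of duality is thus not new, and our toy model is of the familiar
oscillating type. The expectation that cuts make matters worse can be found in
Refs.~\cite{inst,BM}. Analyticity of each form factor, however, does not limit
the size of its derivatives, and the number of channels grows with $m_b$. What
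we add is the control of all channels together by the nonforward sum rules.
This turns an estimate into an inequality. The step from a smeared positive
measure to an unsmeared integral is modeled on Tauberian remainder theorems.

In the instanton model the violation in the total width falls as $m_b^{-8}$
\cite{inst}, in agreement with our bound. A high power is also found in the
two-dimensional 't~Hooft model \cite{thooft}. In four dimensions, the sum over
exclusive channels has been matched to the OPE in the first orders of the SV
expansion and in nonrelativistic models \cite{SV}. Equation (\ref{thm})
requires neither of these limits. It shows that a $1/m_b$ effect in the total
width, such as that proposed in Ref.~\cite{Isgur}, cannot persist at large
$m_b$ without contradicting (A)--(C).

More recently, an oscillating term with a free normalization has been added to
the structure functions and constrained by the measured $q^2$ moments
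\cite{MMVV}. The example of Sect.~5.2 is relevant to any parametrization of
this kind. A term can be invisible in the forward OPE and still be
incompatible with the positivity of the nonforward amplitude.

\section{Conclusions and Outlook}

Exact inequalities apply not only to the parameters of the heavy quark
expansion, but also to its remainder. Positivity and Lorentz invariance bound
the difference between the physical semileptonic width and its smeared version
by quantities that are themselves smeared. Given the OPE at complex energy,
local duality for the total $b\to c$ width then follows through order
$1/m_b^5$, and need not be assumed. Sharp leptonic cuts lower the guaranteed
accuracy in a calculable way, while a smooth cut on the hadronic mass restores
it to all orders.

Two problems remain. One is to make the bound numerical. The right-hand side
of Eq.~(\ref{ineq1}) consists of smeared four-point functions, similar to
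those now studied on the lattice \cite{GH}. The other is the extension to
$b\to u$, where the velocity of the final state is not bounded.

\end{document}
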